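\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonlinear stability and permanent phase-driven oscillations\\ of three coupled Bose condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lyapunov stability of the stationary states of three Bose--Einstein condensates in an open chain, as a function of the hopping amplitude and of the depth of the central well. The known stability diagrams are linear and leave the fate of the elliptic energy saddles undecided. For the state with an empty central well we decide stability at all but finitely many points of the parameter plane. The state turns out to be unstable on two explicit arcs inside its region of linear stability. For wells of equal depth the classification has no exceptions. The asymmetric elliptic saddles are stable outside an algebraic curve, and unstable at all but finitely many points of their $1{:}2$ resonance. Finally, we prove the law, previously observed numerically, that relates the amplitude of the population oscillations to the initial phase difference at weak hopping. We obtain its coefficient and an error bound valid for all times.
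\end{abstract}

\section{Introduction}

Small arrays of Bose--Einstein condensates display nonlinear Hamiltonian dynamics on a macroscopic scale. Two coupled condensates behave as an integrable pendulum \cite{Smerzi}, whose oscillations have been observed \cite{Albiez}. Three condensates form the shortest chain in which regular and chaotic motions coexist.

The stationary states of this trimer and their spectra have been studied since the introduction of the discrete self-trapping equation \cite{Eilbeck,Kapitula}. Buonsante, Franzosi and Penna \cite{BFP03,BFP09} obtained the stability diagrams of the asymmetric open trimer (AOT), in which the central well has an adjustable depth, and used them to predict macroscopic effects. Their diagrams rest on linearization. This suffices at a nondegenerate extremum of the energy, and also when an eigenvalue has positive real part. Large parts of the diagrams, however, consist of \emph{linearly stable saddles}, for which it gives no conclusion about the full dynamics. The simulations of \cite{BFP09} also showed that, when the central well is initially empty, the oscillation amplitude is linear in $\cos(\theta/2)$, where $\theta$ is the phase difference of the lateral condensates. A rigorous treatment was left open there.

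The closest nonlinear studies concern bifurcation points. Johansson \cite{Johansson} found Hamiltonian Hopf bifurcations of two different types in the ring trimer. Goodman \cite{Goodman} computed normal forms at the Hopf and saddle-node bifurcations of a three-mode model of a triple well, and reports related work by Basarab on the discrete trimer. Unstable states of the open chain were analysed by Panayotaros \cite{Panayotaros}. The role of invariant tori and of nonlinear resonances in the metastability of Bose--Hubbard condensates has been stressed by Cohen and co-workers \cite{Arwas,Rajat}. To our knowledge, the Lyapunov stability diagram of the open trimer has not been determined.

In the present paper we determine it, up to the exceptional sets described below. We follow the scheme developed for the Lagrange points of the restricted three-body problem \cite{Deprit,MHO}. Its most laborious step is to show that a sixth-order invariant does not vanish where the fourth-order one does. We replace that computation by an argument modulo a prime.

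Section~\ref{S:eq} introduces the model. Section~\ref{S:SD} gives the nonlinear stability diagrams, and section~\ref{S:eff} describes effects that the linear diagrams miss. Section~\ref{S:amp} gives the amplitude law, and section~\ref{S:con} contains concluding remarks. The proofs are in the appendices.

\section{Mean-field equations and stationary states}\label{S:eq}

In the units of \cite{BFP09} the AOT obeys $iZ_j'=\partial H/\partial Z_j^*$, where
\begin{equation}\label{H}
H=\sum_{j=1}^3|Z_j|^4-\nu|Z_2|^2-\frac{\tau}{2}\left[Z_2^*(Z_1+Z_3)+{\rm c.c.}\right].
\end{equation}
The populations $n_j=|Z_j|^2$ add up to one. The parameters $\tau=T/UN>0$ and $\nu=w/UN$ are the hopping amplitude and the central-well depth, in units of the interaction $U$ times the boson number $N$. We also write
\[
\delta=1+\nu,\qquad \kappa=\tau/\sqrt2,\qquad k=\kappa^2 .
\]

Removing the global phase leaves two degrees of freedom. From now on \emph{stable} means Lyapunov stable in this reduced system: orbits that start close enough to the fixed point remain as close as desired for all times. We denote the eigenvalues of the linearization by $\pm i\omega_1,\pm i\omega_2$, and set
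\[
\Sigma=\omega_1^2+\omega_2^2,\qquad \Pi=\omega_1^2\omega_2^2 .
\]
A fixed point is \emph{elliptic} if $0<\omega_1<\omega_2$, that is, if $\Sigma>0$ and $0<4\Pi<\Sigma^2$.

\subsection{Fixed points}

The fixed points are the solutions $Z_j=x_je^{-imt}$ with real $x_j$. They fall into three classes \cite{BFP09}.

\medskip\noindent
{\it Central depleted well} (CDW). This is the state $x_1=-x_3=1/\sqrt2$, $x_2=0$. Near it we choose the global phase so that $a=(Z_1-Z_3)/\sqrt2$ is positive, and put
\[
\frac{Z_1+Z_3}{\sqrt2}=\frac{x+ip}{\sqrt2},\qquad Z_2=\frac{y+iq}{\sqrt2},\qquad a^2=1-\frac{x^2+p^2+y^2+q^2}{2}.
\]
The pairs $(x,p)$ and $(y,q)$ are canonical, and $n_1-n_3=\sqrt2\,ax$. Since $n_1^2+n_3^2=(1-n_2)^2/2+a^2x^2$, we have exactly $H=\frac12+H_2+H_4$, with
\begin{align}
H_2&=x^2-\frac{\delta}{2}(y^2+q^2)-\kappa(xy+pq),\label{H2}\\
H_4&=\frac38(y^2+q^2)^2-\frac12x^2(x^2+p^2+y^2+q^2).\label{H4}
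\end{align}
The absence of square roots in a reduction of this kind was pointed out in \cite{Goodman}. From (\ref{H2}),
\begin{equation}\label{SP}
\Sigma=2k+\delta^2,\qquad \Pi=k(k+2\delta).
\end{equation}
The CDW is therefore elliptic in the region
\[
{\cal L}=\{\nu<-1,\ \tau>c_1\}\cup\{|\nu|<1,\ \tau<c_2\}\cup\{\nu\ge1\},
\]
where $c_1=2\sqrt{-1-\nu}$ and $c_2=\sqrt{(1+\nu)^3/[2(1-\nu)]}$, as found in \cite{BFP09}. It is always a saddle of $H$.

\medskip\noindent
{\it Dimeric fixed points} (DFP). These have $x_1=x_3\neq0$ and $x_2\neq0$.

\medskip\noindent
{\it Non-dimeric fixed points} (NFP). These have $x_1\ne x_3$ and no empty well. With $s=x_1+x_3$ and $g=x_1x_3$, the fixed-point equations become
\begin{equation}\label{NFP}
m=2(s^2-g),\qquad \tau=-4gs/x_2,\qquad \nu=2x_2^2-m+2gs^2/x_2^2 .
\end{equation}
Thus the configuration determines the parameters. Up to reflection of the chain, the NFP with $g<0$ are labelled by
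\[
r=-x_3/x_1\in(0,1),\qquad b=-g/x_2^2>0 .
\]
We set $\beta=-g/s^2=r/(1-r)^2$.

\section{Nonlinear stability diagrams}\label{S:SD}

Two curves organize the diagram of the CDW. The first is the $1{:}3$ resonance $\omega_2=3\omega_1$, or $9\Sigma^2=100\Pi$. In terms of $\lambda=k/\delta^2$ it reads
\begin{equation}\label{res13}
1+\nu=\frac{200\lambda}{(3-4\lambda)(3+16\lambda)},\qquad \tau=\sqrt{2\lambda}\,|1+\nu|\qquad(\lambda>0,\ \lambda\neq3/4).
\end{equation}
Along it we consider the polynomials
\begin{equation}\label{Ppm}
\begin{aligned}
P_+&=57423-252936\lambda-1956368\lambda^2-264704\lambda^3+503808\lambda^4,\\
P_-&=56451-208872\lambda-1819856\lambda^2-854528\lambda^3+946176\lambda^4 .
\end{aligned}
\end{equation}
The second curve is $F=0$, where
\begin{equation}\label{F}
\begin{aligned}
F={}&(4\delta^2-56\delta+54)k^3-(24\delta^4-94\delta^3+124\delta^2-36\delta)k^2\\
&-(4\delta^6+18\delta^5-85\delta^4)k-2\delta^7 .
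\end{aligned}
\end{equation}

\begin{theorem}\label{T1}
The CDW has the following stability character.
\begin{enumerate}
\item[(i)] It is unstable on the part of the curve (\ref{res13}) where $P_+P_-<0$. This part consists of exactly two open arcs.
\item[(ii)] It is stable at every other point of ${\cal L}$, except possibly at the four ends of these arcs and at finitely many points of the curve $F=0$. None of these exceptions has $\nu=0$.
\item[(iii)] On the line $\nu=-1$ it is stable for every $\tau$. On the curve $\tau=c_1$ it is stable if and only if $\nu\le-2$. On the curve $\tau=c_2$ it is unstable for $\nu<\nu_H$ and stable for $\nu>\nu_H$, where $\nu_H=(14-\sqrt{106})/6\approx0.617$.
\end{enumerate}
\end{theorem}

Outside the closure of ${\cal L}$ an eigenvalue has positive real part, so the CDW is unstable. Only finitely many points of the whole half-plane $\tau>0$ thus remain undecided. The two arcs are located as follows.
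\begin{center}
\begin{tabular}{ccc}
\hline
range of $\lambda$ (approx.) & ends $(\tau,\nu)$ (approx.) & an exact interior point\\
\hline
$0.118$ to $0.126$ & $(0.93,0.91)$ and $(1.01,1.01)$ & $(1,1)$\\
$1.94$ to $2.30$ & $(4.71,-3.39)$ and $(4.00,-2.86)$ & $(32/7,-23/7)$\\
\hline
\end{tabular}
\end{center}

We turn to the other two classes. An elliptic fixed point with $x_1x_3>0$ is a strict extremum of $H$, and hence stable (appendix~\ref{A:N}). This covers all the DFP. The remaining elliptic saddles are the NFP with $x_1x_3<0$. For them the resonance $\omega_2=2\omega_1$ occurs on the curve
\begin{equation}\label{res12}
4(1+6\beta+4\beta b+b^2)^2=25(1+4\beta)(b^2+2\beta b+4\beta-3\beta^2).
\end{equation}

\begin{theorem}\label{T2}
Consider the elliptic NFP with $x_1x_3<0$.
\begin{enumerate}
\item[(i)] Infinitely many of them satisfy (\ref{res12}), and all but finitely many of these are unstable.
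\item[(ii)] There is a nonzero polynomial $\Phi(r,b)$ such that all those with $\Phi\neq0$ are stable.
\end{enumerate}
Moreover, for $(\tau,\nu)$ outside an algebraic curve, every linearly stable fixed point of the AOT is stable.
\end{theorem}

\section{Nonlinear effects in the AOT dynamics}\label{S:eff}

\subsection{Resonant instability inside the linearly stable regions}

Three ways of changing the stability of the trimer were identified in \cite{BFP09}: crossing a boundary of linear stability, merging two fixed points, and leaving the domain where a fixed point exists. Theorems~\ref{T1} and \ref{T2} add a fourth, in which the fixed point persists and its spectrum stays imaginary and simple. The two normal modes of a saddle carry energies of opposite signs. At resonance they can therefore grow together at constant total energy.

The simplest example is $T=w=UN$, that is $\tau=\nu=1$. Here the CDW has frequencies $1/\sqrt2$ and $3/\sqrt2$ and is unstable, although it is stable at all nearby parameter values off the resonance. A non-dimeric example is $(x_1,x_2,x_3)\propto(3,\sqrt{6/z},-1)$, where $z\approx2.67$ is the positive root of (\ref{quartic}) below. It occurs at $(\tau,\nu)\approx(1.31,-1.65)$.

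Although these instabilities lie on curves, they affect open sets of parameters. At an unstable point some fixed closed neighbourhood is left by orbits that start arbitrarily close to the fixed point. Given $\epsilon>0$, continuous dependence yields an open set of parameters for which some displacement smaller than $\epsilon$ still leaves that neighbourhood.

\subsection{Wells of equal depth}

For $\nu=0$ the resonance (\ref{res13}) is met at $\lambda<1/10$, outside both arcs. Theorem~\ref{T1} then gives a statement without exceptions:
\begin{center}
\emph{for $\nu=0$ the CDW is stable if and only if $\tau<1/\sqrt2$.}
\end{center}
In particular, the state is already unstable at the threshold. This is consistent with the abrupt change between $\tau=0.703$ and $\tau=0.708$ reported in \cite{BFP09}. For $\nu_H<\nu<1$, in contrast, the CDW is still stable at the threshold.

\section{Permanent phase-driven oscillations near the CDW}\label{S:amp}

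Suppose that the lateral wells start with almost equal populations and phase difference $\theta$, and that the central well is almost empty. For small $\tau$, a formal elimination of $Z_2$ gives the pendulum energy
\[
\frac12(n_1-n_3)^2+\frac{\tau^2}{2\delta}\cos^2\frac{\theta}{2},
\]
which suggests an amplitude proportional to $\cos(\theta/2)$. This argument cannot control long times. The initial state also excites a fast oscillation of the central well, whose negative energy is as large as that of the pendulum, and conservation of $H$ does not prevent both from growing. The next result excludes such a drift.

\begin{theorem}\label{T3}
Fix $\nu>-1$ and $\theta_0\in(0,\pi)$. There are positive constants $\tau_0$, $\epsilon_0$ and $C$ with the following property. Let $\tau\le\tau_0$, $0\le\epsilon\le\epsilon_0$, $\theta_0\le\theta<\pi$ and $\rho=\cos(\theta/2)$. Suppose that initially the lateral phases differ by $\theta$, and that $|n_1-n_3|$ and $|Z_2|$ are at most $\epsilon\tau\rho$. Then $n_2\le C\tau^2\rho^2$ at all times. Moreover, on every closed time interval of length $C/\tau$, and for both signs,
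\begin{equation}\label{law}
\left|\,\max\,[\pm(n_1-n_3)]-\frac{\tau\cos(\theta/2)}{\sqrt{1+\nu}}\right|\le C(\tau+\epsilon^2)\,\tau\cos(\theta/2).
\end{equation}
\end{theorem}

To leading order, the peak-to-peak amplitude of $n_1$ is thus $\tau\cos(\theta/2)/\sqrt{1+\nu}$ for ever. The case $\epsilon=0$, $\nu=0$ is the law observed in \cite{BFP09}. The relative error is uniform as $\theta\to\pi$, and an imperfect preparation enters only at second order in $\epsilon$. In the mean-field model, the phase measurement proposed in \cite{BFP09} can therefore be made after an arbitrary delay. The value $\theta=0$ must be excluded, because a symmetric initial state keeps $n_1=n_3$.

\section{Conclusions}\label{S:con}

We have shown that the linear stability diagrams of the AOT give the true stability character outside an algebraic curve of the parameter plane, and that they fail on explicit resonant arcs. For the CDW the nonlinear diagram is determined, boundaries included, up to finitely many points, and it is complete for wells of equal depth. The relation between phase difference and oscillation amplitude holds for all times.

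Some questions remain. We have not decided the finitely many exceptional points of the CDW diagram, nor located those that may lie on $F=0$. We have not computed the polynomial $\Phi$. Finally, the stability proofs rely on invariant tori separating the energy surface, so they do not extend to longer chains.

\appendix
\section{Derivation of the nonlinear stability diagrams}

\subsection{Stability criteria}

We use four known results on equilibria of real analytic Hamiltonians with two degrees of freedom. At an elliptic saddle the quadratic part is a multiple of $e_1-e_2$, where $e_j\ge0$ is the suitably normalized squared amplitude of mode $j$. We choose the phases $\varphi_j$ so that $\varphi_j'=\omega_j$ in the linear flow.

\begin{enumerate}
\item[(A)] {\it Arnold--Moser} \cite{MHO}. Suppose that the Birkhoff normal form up to degree $2n$ depends only on $e_1,e_2$. Let $D_{2j}$ be its part of degree $2j$ at $e_1=e_2=1$. If one of $D_4,\dots,D_{2n}$ is nonzero, the equilibrium is stable.

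\item[(B)] {\it Markeev} \cite{Markeev}. If $\omega_2=2\omega_1$ and the cubic terms contain the harmonic $2\varphi_1-\varphi_2$, the equilibrium is unstable. If $\omega_2=3\omega_1$ and the quartic normal form at $e_1=e_2=1$ is $D_4+R\cos(3\varphi_1-\varphi_2)$, it is stable for $|D_4|>|R|$ and unstable for $|D_4|<|R|$.

\item[(C)] {\it Equal nonzero frequencies with a Jordan block} \cite{Sok74,Lerman}. In suitable canonical variables the quadratic part is $\omega(q_1p_2-q_2p_1)+\sigma(p_1^2+p_2^2)/2$, with $\sigma=\pm1$. Let $A$ be the coefficient of $(q_1^2+q_2^2)^2$ in the normal form. The equilibrium is stable for $\sigma A>0$ and unstable for $\sigma A<0$.

\item[(D)] {\it One zero frequency with a Jordan block} \cite{Sok77}. The normal form is $\sigma p_1^2/2\pm\omega(q_2^2+p_2^2)/2$, with $\sigma=\pm1$, plus higher-order terms in $q_1$ and $q_2^2+p_2^2$. Let $Aq_1^{M}$ be the first nonzero term depending on $q_1$ alone, and let $M$ be even. The equilibrium is stable for $\sigma A>0$ and unstable for $\sigma A<0$.
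\end{enumerate}

\subsection{Central depleted well}

\noindent
{\it Normal modes.} In ${\cal L}$ we put $w_j=(\omega_j^2-k)/\delta$ and $\Delta=w_2-w_1\ne0$. By (\ref{SP}),
\[
w_1+w_2=\delta,\qquad w_1w_2=k(2-\delta)/\delta .
\]
The substitution
\begin{equation}\label{modes}
x=\kappa(\xi_1+\xi_2),\quad y=w_1\xi_1+w_2\xi_2,\quad p=\frac{w_2\eta_1+w_1\eta_2}{\kappa},\quad q=-\eta_1-\eta_2
\end{equation}
turns the symplectic form into $\Delta(d\xi_1\wedge d\eta_1-d\xi_2\wedge d\eta_2)$. It also gives
\[
H_2=\frac{\Delta}{2}(e_1-e_2),\qquad\text{where}\quad \xi_j=\frac{\sqrt{e_j}}{\omega_j}\cos\varphi_j,\quad \eta_j=-\sqrt{e_j}\sin\varphi_j .
\]
The actions conjugate to $\varphi_1$ and $\varphi_2$ are $\Delta e_1/2\omega_1$ and $-\Delta e_2/2\omega_2$.

\medskip\noindent
{\it The quartic invariant.} There are no cubic terms, so $D_4$ is the average of $H_4$ over both phases at $e_1=e_2=1$. Set
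\[
S=w_1^2+w_2^2,\qquad B=\frac{w_1^2}{\omega_1^2}+\frac{w_2^2}{\omega_2^2}=\frac{2(\delta^2+k\delta-2k)}{\delta(k+2\delta)} .
\]
Then (\ref{modes}) gives
\begin{gather*}
8\av{y^4}=3B^2+6w_1^2w_2^2/\Pi,\qquad 8\av{y^2q^2}=3B,\qquad 8\av{q^4}=18,\\
8\av{x^4}=3k^2(\Sigma^2+2\Pi)/\Pi^2,\qquad 8\av{x^2q^2}=3k\Sigma/\Pi,\\
8\av{x^2p^2}=B+\Sigma S/\Pi,\qquad 8\av{x^2y^2}=k(3\Sigma B+8w_1w_2-S)/\Pi .
\end{gather*}
After multiplication by $16\delta^2(k+2\delta)^2$, the averages of $\frac38(y^2+q^2)^2$ and of $\frac12x^2(x^2+p^2+y^2+q^2)$ become, respectively,
\begin{gather*}
(36\delta^2-72\delta+54)k^2+(108\delta^3-108\delta^2+36\delta)k+81\delta^4,\\
(32\delta^2-16\delta)k^2+(24\delta^4+14\delta^3+16\delta^2)k+4\delta^6+18\delta^5-4\delta^4+2\delta^7/k .
\end{gather*}
Their difference is $F/k$, so that
\begin{equation}\label{D4}
D_4=\frac{F}{16k\delta^2(k+2\delta)^2}.
\end{equation}
The nonconstant harmonics $m_1\varphi_1+m_2\varphi_2$ of $H_4$ have $|m_1|+|m_2|=2$ or $4$. In ${\cal L}$ they can be resonant only if $\omega_2=3\omega_1$. By (A), the CDW is stable at every point of ${\cal L}$ that lies neither on (\ref{res13}) nor on $F=0$.

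\medskip\noindent
{\it The $1{:}3$ resonance.} Put $\alpha_j=\kappa/\omega_j$, $\gamma_j=w_j/\omega_j$, $\mu_1=w_2/\kappa$ and $\mu_2=w_1/\kappa$. In a product of two quadratic forms, the harmonic $3\varphi_1-\varphi_2$ arises only from $2\varphi_1$ and $\varphi_1-\varphi_2$. Hence the coefficient of $\cos(3\varphi_1-\varphi_2)$ in $H_4$ is
\begin{equation}\label{Rgen}
\begin{aligned}
R={}&\tfrac{3}{16}(\gamma_1^2-1)(\gamma_1\gamma_2+1)\\
&-\tfrac18\left[\alpha_1\alpha_2(\alpha_1^2+\gamma_1^2-\mu_1^2-1)+\alpha_1^2(\alpha_1\alpha_2+\gamma_1\gamma_2+\mu_1\mu_2+1)\right].
\end{aligned}
\end{equation}
Let $L=1+2\lambda$. At resonance $\omega_1^2=\delta^2L/10$, $w_1=\delta(1-8\lambda)/10$ and $w_2=\delta(9+8\lambda)/10$. Therefore
\begin{gather*}
\alpha_1^2=3\alpha_1\alpha_2=\frac{10\lambda}{L},\qquad \gamma_1^2=\frac{(1-8\lambda)^2}{10L},\qquad \gamma_1\gamma_2=\frac{(1-8\lambda)(9+8\lambda)}{30L},\\
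\mu_1^2=\frac{(9+8\lambda)^2}{100\lambda},\qquad \mu_1\mu_2=\frac{(1-8\lambda)(9+8\lambda)}{100\lambda}.
\end{gather*}
The two lines of (\ref{Rgen}) equal $(3-4\lambda)^2(3+16\lambda)/L^2$ times $-(13+16\lambda)/1600$ and $1/120$, respectively. Thus
\begin{equation}\label{R}
R=\frac{(3-4\lambda)^2(3+16\lambda)(1-48\lambda)}{4800L^2}.
\end{equation}
Substitution of (\ref{res13}) in (\ref{D4}) gives
\[
D_4=\frac{56937-230904\lambda-1888112\lambda^2-559616\lambda^3+724992\lambda^4}{86400L^2}.
\]
It follows that $D_4\pm R=P_\pm/(86400L^2)$. By (B), the CDW is unstable for $P_+P_-<0$ and stable for $P_+P_->0$. For instance, $\tau=\nu=1$ corresponds to $\lambda=1/8$, where $D_4=-5/288$ and $R=-6/288$.

By Descartes' rule, each of $P_\pm$ has at most two positive roots. Both are positive at $\lambda=1/10$, negative at $\lambda=3/4$, and positive for large $\lambda$. Moreover $P_+<0<P_-$ at $\lambda=1/8$ and at $\lambda=2$. So $P_+P_-<0$ on exactly two intervals, which contain $1/8$ and $2$ and lie to the right of $1/10$. This proves part (i) of theorem~\ref{T1}.

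For $\nu=0$ we have $\lambda=k$, and the resonance condition becomes
\[
f_1(k):=100\Pi-9\Sigma^2=64k^2+164k-9=0 .
\]
Its positive root is smaller than $1/10$, so the CDW is stable there.

\medskip\noindent
{\it The curve $F=0$.} Write $H_4=\sum_{\bf m}h_{\bf m}(e_1,e_2)e^{i{\bf m}\cdot\varphi}$. The $h_{\bf m}$ are real, because $H_4$ is even in $\varphi$. In the absence of resonances of order up to six, second-order perturbation theory gives
\begin{equation}\label{D6}
D_6=-\frac1\Delta\sum_{{\bf m}\ne0}\left.\frac{(m_1\omega_1\partial_{e_1}-m_2\omega_2\partial_{e_2})\,h_{\bf m}^2}{m_1\omega_1+m_2\omega_2}\right|_{e_1=e_2=1}.
\end{equation}
This is a rational function of $k,\delta,\omega_1,\omega_2$ over $\mathbb Q$. It is unchanged when the two modes are exchanged. It is also unchanged by $\omega_j\to-\omega_j$, which amounts to $\varphi_j\to\pi-\varphi_j$. Hence it is a symmetric function of $\omega_1^2$ and $\omega_2^2$, and so $D_6\in\mathbb Q(k,\delta)$.

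For $\delta=1$ the polynomial $F$ reduces to
\[
f(k)=2k^3-18k^2+63k-2 .
\]
This function is increasing, and its real root $k_*$ lies in $(0,1/4)$, hence in ${\cal L}$. The only possible rational roots are $\pm\frac12,\pm1,\pm2$, so $f$ is irreducible over $\mathbb Q$. The coefficients of $F$ as a cubic in $k$ have no common factor, so $F$ is irreducible in $\mathbb Q[k,\delta]$.

By (\ref{SP}), a given rational value of $\omega_2/\omega_1$ imposes a nontrivial equation of degree at most two in $k$. There is therefore no resonance at $(k,\delta)=(k_*,1)$, and only finitely many points of $F=0$ carry a resonance of order up to six.

We claim that $D_6\neq0$ at $(k_*,1)$. The idea is to find a prime modulo which this point is in $1{:}3$ resonance. We have
\begin{gather*}
512f=(16k-185)f_1+62740k-2689,\\
62740^2f_1(2689/62740)=-2^8\cdot3^3\cdot1055543 .
\end{gather*}
Let $\ell$ be any prime factor of $1055543$. Then $\ell\ge7$. Also $\ell$ does not divide $62740$, since otherwise it would divide $2689$, and these two numbers are coprime. Thus $k_0=2689/62740$ is a common root of $f$ and $f_1$ modulo $\ell$. Since $f$ is irreducible, the field $\mathbb Q(k_*,\omega_1,\omega_2)$ has a valuation above $\ell$ for which $k_*\equiv k_0$. Congruences and units below refer to this valuation, and $k=k_*$.

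From $f_1(0)=-9$ and $f_1(-2)=-81$ we see that $k$ and $k+2$ are units. By (\ref{SP}), so are $\omega_1$ and $\omega_2$. Next,
\[
(9\omega_1^2-\omega_2^2)(9\omega_2^2-\omega_1^2)=f_1(k)\equiv0 .
\]
Using the symmetries of (\ref{D6}), we may choose the labels and signs of the $\omega_j$ so that $\omega_2\equiv3\omega_1$. Then $\Delta\equiv8\omega_1^2$ is a unit, and all numerators in (\ref{D6}) are integral. The denominators are congruent to $(m_1+3m_2)\omega_1$. The integer $m_1+3m_2$ is even and at most $12$ in modulus, so it is a unit unless ${\bf m}=\pm(3,-1)$. For these two harmonics $h_{\bf m}=\frac12Re_1^{3/2}e_2^{1/2}$, with $R$ given by (\ref{Rgen}). Therefore
\begin{equation}\label{pole}
D_6=-\frac{R^2(9\omega_1+\omega_2)}{2\Delta(3\omega_1-\omega_2)}+\text{(an integral element)} .
\end{equation}

The derivation of (\ref{R}) is valid in the residue field, with $\lambda=k$ and $L\equiv10\omega_1^2$. Now $(3-4k)(3+16k)=200k-f_1(k)$ is a unit. So is $1-48k$, because $f_1(1/48)=-50/9$. Hence $R$ is a unit, as is $9\omega_1+\omega_2\equiv12\omega_1$. The first term of (\ref{pole}) thus has negative valuation, and $D_6\ne0$ as claimed.

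By (A), the CDW is stable at $(k_*,1)$. Furthermore, the irreducible polynomial $F$ does not divide the numerator of $D_6$, so the two have finitely many common zeros. Criterion (A) therefore applies at all but finitely many points of $F=0$ in ${\cal L}$. This proves part (ii).

\medskip\noindent
{\it Boundaries with equal frequencies.} On $\tau=c_2$ and on $\nu=-1$ we have $\omega_1=\omega_2=\omega>0$. Let ${\sf H}$ be the Hessian of $H_2$ and ${\sf L}$ the matrix of the linearized equations. In the variables of (C), the quadratic form ${\sf H}({\sf L}^2+\omega^2)$ equals $-2\omega^2\sigma(p_1^2+p_2^2)$. It vanishes if there is no Jordan block. On the plane $x=y=0$ its matrix is $\omega^2{\sf M}-{\sf MVM}$, where
\[
{\sf M}=\begin{pmatrix}0&-\kappa\\-\kappa&-\delta\end{pmatrix},\qquad {\sf V}=\begin{pmatrix}2&-\kappa\\-\kappa&-\delta\end{pmatrix}.
\]
Its value at $(p,q)=(1,0)$ is $k\delta$, so on $\tau=c_2$ there is a Jordan block with $\sigma=-1$. For $\delta=0$ its value at $(0,1)$ is $-2k$, so there is a Jordan block with $\sigma=1$.

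Normalization changes $H_4$ only by a derivative along the linear flow. Hence $A$ is a positive multiple of the average of $H_4$ over a periodic solution of the linearized equations. For $\delta=0$ these solutions have $x=q=0$. There $H_4=3y^4/8$, so $A>0$ and the CDW is stable.

On $\tau=c_2$ the periodic solutions are given by (\ref{modes}) with $\xi_2=\eta_2=0$ and $w_1=w_2=\delta/2$. Then $\alpha_1^2=\delta/(4-\delta)$, $\gamma_1^2=(2-\delta)/(4-\delta)$ and $\mu_1^2=(2-\delta)/\delta$. The average is
\[
\frac{3}{64}(3\gamma_1^4+2\gamma_1^2+3)-\frac{\alpha_1^2}{16}(3\alpha_1^2+3\gamma_1^2+\mu_1^2+1)=\frac{6\delta^2-40\delta+49}{16(4-\delta)^2}.
\]
For $|\nu|<1$ this has the sign of $\nu_H-\nu$. Criterion (C) gives the stated result.

\medskip\noindent
{\it Boundary with a zero frequency.} On $\tau=c_1$ we have $\delta=-k/2$. The form $H_2$ has signature $(+,+,-,0)$, so (D) applies with $\sigma=-1$. The term $Aq_1^M$ is the leading term of the function obtained by making $H$ stationary in three nondegenerate directions. By the splitting lemma, its order and, for even order, its sign do not depend on the coordinates.

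We make $H$ stationary in $p,q,y$ at fixed $x$. This gives $p=q=0$, where $H_2=\frac k4(y-2x/\kappa)^2$. The stationary value of $H_2+H_4$ is
\[
-\frac{(k+6)(k-2)}{2k^2}\,x^4+O(x^6).
\]
For $k=2$ its leading term is $-\frac12(\partial_yH_4)^2$ evaluated at $y=\sqrt2x$, that is $-4x^6$. By (D), the CDW is stable exactly when $k\ge2$, or $\nu\le-2$. This completes the proof of theorem~\ref{T1}.

\subsection{Dimeric and non-dimeric fixed points}\label{A:N}

\noindent
{\it Expansion of the energy.} Suppose that no well is empty. Put $u_j=n_j-x_j^2$, so that $u_2=-u_1-u_3$. For $j=1,3$ let $\phi_j$ be the displacement of the phase of $Z_j/Z_2$. The pairs $(u_j,\phi_j)$ are canonical. Define
\[
K_j=\tau x_jx_2,\qquad \sigma_j=\frac12\left(\frac{u_j}{x_j^2}+\frac{u_2}{x_2^2}\right),\qquad d_j=\frac12\left(\frac{u_j}{x_j^2}-\frac{u_2}{x_2^2}\right).
\]
The hopping energy is $-\sum_{j=1,3}K_j\sqrt{(1+\sigma_j)^2-d_j^2}\,\cos\phi_j$. The quadratic and cubic parts of $H$ are therefore
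\begin{equation}\label{HN}
\sum_{j=1}^3u_j^2+\frac12\sum_{j=1,3}K_j(\phi_j^2+d_j^2),\qquad \frac12\sum_{j=1,3}K_j\sigma_j(\phi_j^2-d_j^2).
\end{equation}
Write the first as $\frac12\phi^tK\phi+\frac12u^tWu$, with $K={\rm diag}(K_1,K_3)$ and $u=(u_1,u_3)^t$. The $\omega_j^2$ are the eigenvalues of $KW$.

If $x_1x_3>0$, then $K$ is definite. Positive eigenvalues of $KW$ then force $W$ to be definite with the same sign. The fixed point is a strict extremum of $H$, and is stable.

If $x_1x_3<0$, then $K$ is indefinite and the fixed point is a saddle. For any NFP, (\ref{NFP}) gives $K_j=-4gsx_j$. With $n=x_2^2$ we find
\[
W_{11}=4-\frac{x_3s}{x_1^2}-\frac{2x_3s}{n}-\frac{gs^2}{n^2},\qquad W_{13}=2-\frac{s^2}{n}-\frac{gs^2}{n^2},
\]
and $W_{33}$ follows by exchanging $x_1$ and $x_3$. Consequently
\begin{gather*}
\det W=(s^2-4g)\left(\frac{s^4}{gn^2}+\frac{2s^2}{gn}-\frac{4s^2+3g}{g^2}\right),\\
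\Sigma=4s^4(1+6\beta+4\beta b+b^2),\qquad \Pi=16s^8(1+4\beta)(b^2+2\beta b+4\beta-3\beta^2).
\end{gather*}
The resonance condition $4\Sigma^2=25\Pi$ is (\ref{res12}). Since $\Sigma>0$ for $g<0$, it implies ellipticity.

\medskip\noindent
{\it The $1{:}2$ resonance.} At resonance $\omega_1^2=\Sigma/5$. Let $u$ and $\hat u$ be eigenvectors of $KW$ for $\omega_1^2$ and $4\omega_1^2$, and let $\sigma_j,d_j$ and $\hat\sigma_j,\hat d_j$ be formed from them. In the linear motion the population displacements are $u_j\cos\varphi_1+\hat u_j\cos\varphi_2$, and
\[
K_j\phi_j=-\omega_1(u_j\sin\varphi_1+2\hat u_j\sin\varphi_2).
\]
By (\ref{HN}), the coefficient of $\cos(2\varphi_1-\varphi_2)$ in the cubic part is $(C_1+C_3)/8$, where
\begin{equation}\label{C}
C_j=\frac{\omega_1^2}{K_j}u_j(4\sigma_j\hat u_j-\hat\sigma_ju_j)-K_jd_j(\hat\sigma_jd_j+2\sigma_j\hat d_j).
\end{equation}
A common rescaling of the $x_j$ only rescales $\tau$, $\nu$ and time. We may thus drop the normalization and take $x_1=3$, $x_3=-3r$, $n=9r/b$. Where $W_{13}\ne0$ we choose $u_1=\hat u_1=1$. Then $C_1+C_3$ is a rational function of $(r,b)$ over $\mathbb Q$.

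For $r=1/3$ and $z=2b=6/n$, equation (\ref{res12}) becomes
\begin{equation}\label{quartic}
z^4+12z^3-20z^2-36z-41=0,
\end{equation}
which has a root in $(2,3)$. This quartic is irreducible over $\mathbb Q$. Indeed, $\pm1$ and $\pm41$ are not roots. Quadratic factors with constant terms $1,-41$ would have linear coefficients $2$ and $10$, which give the wrong coefficient of $z$. With constant terms $-1,41$, the linear coefficients would have sum $12$ and product $-60$, which is impossible for integers.

Since $z=1$ solves (\ref{quartic}) modulo $7$, we can evaluate (\ref{C}) under the homomorphism $\mathbb Z[z]\to\mathbb F_7$ that sends $z$ to $1$. There
\[
n\equiv-1,\qquad (K_1,K_3)=(72,-24)\equiv(2,4),\qquad KW\equiv\begin{pmatrix}5&1\\2&4\end{pmatrix},\qquad \omega_1^2\equiv6 .
\]
No denominator vanishes. The eigenvectors are $u\equiv(1,1)$ and $\hat u\equiv(1,-2)$, and we obtain
\[
\begin{array}{c|cccc|c}
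j&\sigma_j&d_j&\hat\sigma_j&\hat d_j&C_j\\ \hline
1&3&1&5&6&2\\
3&5&3&2&3&2
\end{array}
\]
Thus $C_1+C_3\equiv4$. Both $C_1+C_3$ and $W_{13}$ are therefore nonzero at every root of (\ref{quartic}).

Equation (\ref{res12}) is a quartic in $b$ with constant leading coefficient, and its coefficients are regular at $r=1/3$. It is irreducible over $\mathbb Q(r)$, because its specialization (\ref{quartic}) is irreducible. Hence $W_{13}$ and $C_1+C_3$ have only finitely many zeros on the curve. At all other points (B) gives instability. The root in $(2,3)$ is simple, so a real arc of the curve passes through it. This proves part (i) of theorem~\ref{T2}.

\medskip\noindent
{\it Stability off the resonances.} Suppose that $\omega_2/\omega_1\ne2,3$. Write the quartic normal form as a quadratic polynomial in the signed mode energies $E_1,E_2$, whose sum is the quadratic part of $H$. We may take $D_4$ to be its value at $(1,-1)$. Birkhoff normalization only requires solving linear equations, so $D_4\in\mathbb Q(r,b,\omega_1^2)$. By uniqueness of the normal form, $D_4$ is unchanged when the modes are exchanged. Hence $D_4\in\mathbb Q(r,b)$.

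Now let $(r,b)$ approach the resonant point found above. The invariant $D_4$ is the average of the quartic terms plus a sum of the form (\ref{D6}) over the cubic harmonics. The harmonics $\pm(2,-1)$ contribute a nonzero multiple of
\[
(C_1+C_3)^2\,\frac{4\omega_1+\omega_2}{2\omega_1-\omega_2}
\]
to leading order, while all other terms stay bounded. So $D_4$ is unbounded, and in particular not identically zero. Let $\Phi$ be the product of the numerators of $D_4$, $4\Sigma^2-25\Pi$ and $9\Sigma^2-100\Pi$. Criterion (A) proves part (ii).

For the last assertion, note that $\Pi$ and $\Sigma^2-4\Pi$ are nonzero rational functions on the NFP. The DFP are parametrized by the configuration and by $\tau$, and for them $\det W$ is a polynomial in $\tau$ with constant term $12$. Together with theorem~\ref{T1}, this shows that the linearly stable fixed points not proved stable lie in a semialgebraic set of dimension at most one. Its image in the $(\tau,\nu)$ plane is contained in an algebraic curve.

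\section{Derivation of the amplitude law}

We follow Arnold's method for the perpetual conservation of adiabatic invariants \cite{Arnold}. Some care is needed because the twist vanishes as $\rho\to0$. We use Moser's small twist theorem \cite{SM}, which concerns maps
\[
(\psi,\zeta)\mapsto(\psi+\psi_0+\gamma\zeta+g_1,\ \zeta+g_2),\qquad 0<\gamma\le1 .
\]
The map is assumed real analytic on a fixed complex neighbourhood of the annulus $1\le\zeta\le2$, and every closed curve around the annulus is assumed to meet its image. If $(|g_1|+|g_2|)/\gamma$ is smaller there than a constant independent of $\gamma$ and $\psi_0$, the annulus contains an invariant curve that winds around it.

All constants below depend only on $\nu$ and $\theta_0$. We have $0<\rho\le\rho_0=\cos(\theta_0/2)<1$.

\medskip\noindent
{\it Scaling.} For $\delta>0$ and small $\kappa$, the quantities $w_1$, $w_2$, $\omega_2$ and $\omega_1^2/k$ are analytic in $k$. At $k=0$ they equal $0$, $\delta$, $\delta$ and $2/\delta$. In (\ref{modes}) we put
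\[
\xi_1=\rho X,\quad \eta_1=\kappa\rho P,\quad \xi_2=\kappa\rho\sqrt{2J/\omega_2}\,\cos\varphi,\quad \eta_2=-\kappa\rho\sqrt{2J\omega_2}\,\sin\varphi .
\]
Then
\[
{\cal H}:=\frac{H_2+H_4}{\Delta k\rho^2}=\frac12\left(P^2+\frac{\omega_1^2}{k}X^2\right)-\omega_2J+\rho^2\left[-\frac\delta2X^2P^2+O(\kappa)\right],
\]
and the equations of motion are $X'=\kappa{\cal H}_P$, $P'=-\kappa{\cal H}_X$, $\varphi'=-{\cal H}_J$, $J'={\cal H}_\varphi$.

Initially $x$, $y$ and $q$ are $O(\epsilon\kappa\rho)$. Moreover,
\[
x^2+p^2=(\sqrt{n_1}-\sqrt{n_3})^2+4\sqrt{n_1n_3}\,\rho^2=2\rho^2[1+O(k)] .
\]
Inverting (\ref{modes}) gives $X=O(\epsilon)$ and $P=\pm\sqrt2/\delta+O(k)$. By (\ref{H2}) and (\ref{H4}), the conserved value $h$ of ${\cal H}$ is $O(\epsilon)$. We introduce
\[
u=\delta P/\sqrt2,\qquad v=\sqrt\delta\,X,\qquad E=u^2+v^2(1-\rho^2u^2).
\]
The initial value of $E$ is $1+O(k+\epsilon^2)$.

Fix a small $c>0$ with $\rho_0^2(1+2c)<1$. We work in the annulus $|E-1|\le c$, $\rho|u|<1$, which is filled by closed level curves of $E$. For small $\kappa$ and $\epsilon$, the equation ${\cal H}=h$ can be solved there for $J$:
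\[
J=G(X,P,\varphi)=\frac{P^2+(\omega_1^2/k)X^2-2h}{2\omega_2}+\rho^2\left[-\frac12X^2P^2+\kappa G_1(X,P,\varphi)\right].
\]
At $\kappa=0$ we have $G=E/\delta^3-h/\delta$, so $J$ is bounded away from zero. The function $G_1$ is analytic in its arguments and in $(\kappa,\rho^2,h)$, with uniform bounds. Since $\varphi'=\delta+O(\kappa)$, we can use $\varphi$ as time. The motion of $(X,P)$ is then generated by the periodic Hamiltonian $\kappa G$.

\medskip\noindent
{\it Averaging and twist.} Finitely many averaging steps, through a canonical change that is $O(\kappa)$-close to the identity, bring this Hamiltonian to the form
\begin{equation}\label{avg}
\kappa\bar G(X,P)+O(\rho^2\kappa^4).
\end{equation}
The factor $\rho^2$ in the remainder is essential. It is present because the $\varphi$-dependent part of $G$ carries it, and hence so does every generating function. The function $\bar G$ coincides with $G$ when $\kappa=0$ or $\rho=0$.

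Let $(I,\psi)$ be action-angle variables for $\bar G$. For $\rho=0$ the function $\bar G$ is quadratic, so its frequency has the form
\[
\partial_I\bar G=\Omega_0(\kappa)+\rho^2\Omega_1(I),
\]
with $\Omega_1$ analytic also in the parameters. At $\kappa=0$ the period is a constant multiple of
\[
\int_0^{\sqrt E}\frac{du}{\sqrt{(E-u^2)(1-\rho^2u^2)}}=\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-\rho^2E\sin^2\chi}} .
\]
The derivative of this integral with respect to $E$ is at least $\pi\rho^2/8$. Hence $|\partial_I\Omega_1|$ is bounded away from zero for $0\le\rho\le\rho_0$. By compactness this remains true for small $\kappa$.

Let $I_0$ be the initial action and put $\zeta=\pm[\Omega_1(I)-\Omega_1(I_0)]/\kappa$. By (\ref{avg}), the map over one period of $\varphi$ has Moser's form, with
\[
\gamma=2\pi\rho^2\kappa^2,\qquad |g_1|+|g_2|=O(\rho^2\kappa^3).
\]
For the lower sign we also reverse $\psi$. The intersection property holds because the map comes from a Hamiltonian flow. The ratio $(|g_1|+|g_2|)/\gamma$ is $O(\kappa)$, uniformly in $\rho$. For small $\kappa$ there are thus invariant curves on both sides of $I_0$, at distance $O(\kappa)$, and the orbit stays between them. Therefore
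\begin{equation}\label{E}
E=1+O(\kappa+\epsilon^2)\qquad\text{for all times}.
\end{equation}

\medskip\noindent
{\it The populations.} Along the orbit $y$ and $q$ are $O(\kappa\rho)$, which gives the bound on $n_2$. Also $a^2=1-\rho^2u^2+O(k)$ stays away from zero, so the coordinates remain valid. We have
\[
n_1-n_3=\sqrt2\,ax=\frac{\tau\rho}{\sqrt\delta}\left[v\sqrt{1-\rho^2u^2}+O(\kappa)\right].
\]
The first term in the bracket has modulus $\sqrt{E-u^2}\le\sqrt E$, and it equals $\pm\sqrt E$ on the two half-axes $u=0$. The angle $\psi$ advances at a rate bounded below by a positive multiple of $\kappa$. Both half-axes are therefore crossed in every time interval of length $C/\tau$. Together with (\ref{E}), this proves (\ref{law}) and theorem~\ref{T3}.

\end{document}
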